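\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[left=3cm,right=3cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bQ}{\mathbf{Q}}
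\newcommand{\bJ}{\mathbf{J}}
\newcommand{\ZRT}{Z^{\mathrm{RT}}}
\newcommand{\Zo}{Z^{\mathrm{open}}}
\newcommand{\Zd}{Z^{\mathrm{def}}}
\newcommand{\Bo}{\cB^{\mathrm{open}}}
\newcommand{\Bp}{\cB^{\mathrm{proj}}}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\LSk}{LSk}
\DeclareMathOperator{\Br}{Bar}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\PSh}{PSh}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator*{\colim}{colim}

\title{Derived defects in skein theory and TQFT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K16, 57K31, 57R56, 18M15}

\begin{document}

\begin{abstract}
Given a modular tensor category $\cC$, semisimple or not, we construct a three-dimensional TQFT with surface defects labelled by arbitrary symmetric Frobenius algebras in $\cC$. The separability hypothesis of Carqueville--Runkel--Schaumann is removed by replacing their projector with a bar complex. The resulting theory is non-compact, takes values in chain complexes, and is defined on an $\infty$-category of defect bordisms. We define the derived skein module of a 3-manifold $M$ with line and point defects in its connected boundary, and prove that it is equivalent to the state space of $\partial M$. This extends the state-skein correspondence of Kinnear--Runkel to non-semisimple defects, to non-semisimple bulk theories, and to all homological degrees.
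\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A standard way to produce a surface operator in a quantum field theory is to cover the surface with a fine mesh of line operators. This procedure is known as \emph{condensation} or \emph{higher gauging} \cite{KS11,GJF19,RSS23}, and in three dimensions it underlies the construction of correlators in rational conformal field theory \cite{FRS02}. The lines must carry a symmetric Frobenius algebra, so that the mesh can be rearranged. The algebra must also be separable, so that the holes in the mesh cannot be seen. The second hypothesis is a strong one: in a fusion category it forces the category of modules to be semisimple.

Skein theory has no such restriction, and accommodates a wide range of defects \cite{BJ25,BGJV26,CJR26}. In particular, Kinnear and Runkel \cite{KR26} define the skein module of a 3-manifold whose boundary carries line defects labelled by arbitrary module categories. For a modular fusion category and separable defects, they identify it with a state space of the defect Reshetikhin--Turaev (RT) theory of \cite{CRS19}, extending a correspondence which goes back to \cite{BHMV95}. Their other defects lie outside the scope of that TQFT. They propose to use skein theory to bring defects into non-semisimple TQFTs, to look for a derived enhancement, and to find a non-semisimple substitute for the projector by which \cite{CRS19} computes state spaces. In this paper we address these three problems with a single construction.

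\medskip

Let $\cC$ be a modular tensor category, not necessarily semisimple, and let $\ZRT$ be its TQFT with line defects \cite{Tur10,DGGPR22}. For a non-separable algebra the holes in the mesh are visible, so we make them part of the geometry and allow surface defects to have a \emph{free boundary}. A surface with free boundary retracts onto a graph, which $\ZRT$ can evaluate. This defines a TQFT on those surfaces in which every line defect has a free end.

We treat a general defect surface as one treats a module in homological algebra, by resolving it. Cutting $n+1$ gaps in a line defect, for all $n\geq 0$, produces the bar complex of its algebra. Inserting pairs of projective points similarly produces a projective resolution of the unit of $\cC$. The main topological step is to show that these are resolutions already at the level of moduli spaces of bordisms. It follows that bordisms, and families of bordisms, act on the resulting complexes.

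Call a defect bordism \emph{admissible} if each of its components meets the incoming boundary or contains a projective line with no surfaces attached, and each surface defect meets the incoming boundary or has a free boundary. Admissible bordisms form an $\infty$-category $\cB$, whose mapping spaces are classifying spaces of diffeomorphism groups.

\begin{thm}[\ref{t-tqft}, \ref{p-open}, \ref{p-crs}]\label{t-intro-1}
Let $\cC$ be a modular tensor category over $\kk$. There is a symmetric monoidal functor
\[
\Zd:\cB\longrightarrow D(\kk)
\]
to the derived $\infty$-category of vector spaces, where surface defects are labelled by arbitrary symmetric Frobenius algebras in $\cC$ and their junctions by arbitrary multimodules. Its state spaces are explicit bar complexes. In the absence of surface defects, $H_0\Zd$ agrees with $\ZRT$. If $\cC$ is fusion and the algebras are $\Delta$-separable, then $\Zd$ is concentrated in degree zero and agrees with the theory of \cite{CRS19}.
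\end{thm}

On the skein side, let $\bM$ be a 3-manifold with defects in its boundary. We define a complex $\LSk(\bM)$ by forming the bar construction along the defects and taking a homotopy colimit over handlebodies in the bulk. This makes sense for any finite ribbon category. In the modular case it depends only on the boundary.

\begin{thm}[\ref{t-main}]\label{t-intro-2}
Let $\cC$ be a modular tensor category, and let $\bM$ be a connected 3-manifold with line and point defects in its connected boundary. There is an equivalence
\[
\Phi:\LSk(\bM)\xrightarrow{\ \simeq\ }\Zd(\partial\bM).
\]
In degree zero it identifies the admissible defect skein module of $\bM$ with $H_0\Zd(\partial\bM)$.
\end{thm}

Both theorems have content for the ordinary semisimple RT theories. There, a sphere with one line defect has a state space dual to the $\Ext$-groups of the module category, and a torus with one line defect gives its Hochschild homology. When the module category is not semisimple these $\Ext$-groups can be non-zero in every degree. It follows that the admissibility condition on surface defects cannot be dropped (Corollary~\ref{c-sharp}).

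Let us indicate what we take from earlier work. For $\cC=\Vect$ and no junctions, the passage from a symmetric Frobenius algebra to a chain-level theory of closed surfaces is due to Costello \cite{Cos07}, see also \cite{WW16}. Its space-level form, proved by Kan extension and arc complexes, is due to Barkan, Steinebrunner and Zhang \cite{BSZ25}. Our construction follows this strategy for networks of surfaces embedded in 3-manifolds. It uses the surgery argument of Hatcher \cite{Hat91,HV17} and a discretization argument of Galatius and Randal-Williams \cite{GRW18}. Derived block spaces were studied in \cite{LMSS23,SW21b}, and a derived form of $\ZRT$ was recently constructed by Negron \cite{Neg26}, following \cite{CN25}. The idea of inserting a resolution of the unit comes from these works. Our contribution concerns the surface defects and the skein-theoretic description, and we have not compared our functor with Negron's where the two overlap. Non-semisimple defects of Turaev--Viro type were treated at the level of modular functors in \cite{FSS22}.

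\medskip
\noindent\textbf{Outlook.}
Hofer and Runkel \cite{HR25} construct logarithmic conformal field theories from a defect extension of $\ZRT$ satisfying certain conditions, and work out the case of the transparent defect. Evaluating $\Zd$ on their connecting manifolds, when these are admissible, gives candidates for chain-level correlators attached to any symmetric Frobenius algebra. We do not study their sewing properties here. Other approaches to derived skein theory are found in \cite{MW12,Bai26}. We expect $\LSk$ to agree with an admissible form of the blob complex, but do not prove this. It would also be natural to allow differential graded algebras as labels, and walls between different bulk theories.

\medskip
\noindent\textbf{Outline.}
Section~\ref{s-conventions} fixes conventions and records two topological lemmas. Derived defect skein modules are defined in Section~\ref{s-skein}, and the defect TQFT is constructed in Section~\ref{s-tqft}. In Section~\ref{s-main} we prove Theorem~\ref{t-intro-2}, compare our theory with the underived ones, and compute two examples.

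\section{Notation and conventions}\label{s-conventions}

\subsection{Algebra}

We work over an algebraically closed field $\kk$ and fix a finite ribbon category $\cC$ \cite{EGNO15}, which we take to be small and strictly pivotal. Its tensor product is exact. Its projective objects are injective, and are closed under duals and under tensoring with arbitrary objects. We write $\cL=\int^{U}U^\vee\ot U$ for the canonical coend. We call $\cC$ \emph{modular} if its M\"uger centre is trivial. In that case the modified trace \cite[\S2]{DGGPR22} gives an isomorphism
\begin{equation}\label{e-trace}
\Hom(\One,Q)^*\cong\Hom(Q,\One),
\end{equation}
natural in the projective object $Q$.

\begin{lemma}\label{l-E}
Let $E=\bigoplus_Q Q\ot Q^\vee$, where the sum runs over all projective objects and is formed in the ind-completion of $\cC$. The objects $E^{\ot(n+1)}$ for $n\geq0$, with face maps given by the evaluation $E\to\One$ on one factor, form a projective resolution of $\One$.
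\end{lemma}

\begin{proof}
Exactness can be tested after tensoring with a non-zero projective $P$. The epimorphism $P\ot E\to P$ has a section $s$, and $s\ot\mathrm{id}$ contracts the augmented complex.
\end{proof}

For symmetric Frobenius algebras $(A,\mu,\eta,\Delta,\epsilon)$ and multimodules we follow \cite{CRS19,KR26}. We use them as follows. Let $F$ be an oriented surface in an oriented 3-manifold. A graph in $F$ becomes a $\cC$-coloured ribbon graph if we colour its edges by $A\cong A^\vee$, and its $n$-valent vertices by the $n$-fold product followed by $\epsilon$. If several labelled surfaces meet like the pages of a book along a line labelled by a multimodule, then edges may also end on this line, by means of the action. The axioms give the following local relations.
\begin{enumerate}
\item[(A1)] An edge between two distinct vertices may be contracted.
\item[(A2)] Two neighbouring ends on a line, coming from the same page, may be joined into a Y with a single end. An edge from the line to a univalent vertex may be erased.
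\item[(A3)] Ends coming from different pages may slide past each other.
\end{enumerate}
The algebra is \emph{$\Delta$-separable} if $\mu\circ\Delta=\mathrm{id}$. We do not assume this unless we say so.

Complexes are graded homologically. Colimits in an $\infty$-category, such as $D(\kk)$ or that of spaces, are homotopy colimits. The colimit in $D(\kk)$ of a multi-semi-simplicial vector space is its total complex.

\subsection{Topology}

Manifolds are smooth and oriented. Spaces of embeddings and diffeomorphisms have the $C^\infty$ topology.

\begin{defn}
A \emph{defect surface} $\bS$ is a closed surface $S$ with finitely many signed framed points, the \emph{point defects}, and finitely many disjoint oriented circles and open arcs, the \emph{line defects}. Each end of an arc either is \emph{free} or runs into a point defect, where the incident arcs form a star as in \cite{CRS19,KR26}. Line defects are labelled by symmetric Frobenius algebras, and point defects by multimodules over the incident algebras.

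A point defect with no incident arcs is \emph{plain}, and its label is an object of $\cC$. A surface with only plain points is a \emph{marked surface}. We call $\bS$ \emph{open} if every line defect has a free end, and \emph{projective} if in addition every component of $S$ has a plain point with projective label.
\end{defn}

In formulas, a negative point is read as a positive point with the dual label.

\begin{defn}
A \emph{defect bordism} $\bN$ is a compact 3-dimensional bordism $N$ with labelled strata, which is locally the product of an interval with an open subset of a defect surface. Point defects sweep out framed oriented \emph{lines}, and line defects sweep out the surface defects, which we call \emph{sheets}. We regard a sheet as a compact connected surface with corners. Its boundary has a part in $\partial N$, a part \emph{attached} to lines, and a \emph{free} part.
\end{defn}

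Diffeomorphisms and embeddings of defect bordisms preserve all of this structure. Vector fields which preserve it can be patched by partitions of unity, so the theorems on isotopy extension and on uniqueness of collars hold with their usual proofs.

The next two lemmas are adapted from \cite{Hat91} and \cite{GRW18} respectively.

\begin{lemma}\label{l-surgery}
Let $\beta_1,\dots,\beta_m$ be disjoint oriented arcs, neatly embedded in a compact surface. Let $\alpha$ be another such arc, which is transverse to them and has different endpoints. Suppose that $\alpha$ meets $\beta_j$, and let $p$ be the last point of $\beta_j$ on $\alpha$. Arbitrarily close to the path which follows $\alpha$ up to $p$ and then follows $\beta_j$, there is an arc $\alpha'$ which is disjoint from $\alpha$ and meets $\bigcup_i\beta_i$ in fewer points than $\alpha$ does.
\end{lemma}

\begin{proof}
Run parallel to $\alpha$, on the side into which $\beta_j$ leaves at $p$. Just before reaching $p$, turn and run parallel to $\beta_j$. The intersections of this arc with the $\beta_i$ correspond to those of $\alpha$ which precede $p$.
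\end{proof}

\begin{lemma}\label{l-discrete}
Let $Y$ be a Hausdorff space with an open symmetric relation $\perp$ and a continuous function $h:Y\to\mathbb{R}$, such that $y\perp y'$ implies $h(y)\neq h(y')$. Let $Y_n\subset Y^{n+1}$ consist of the pairwise related tuples on which $h$ increases. For a finite pairwise related set $\sigma$, let $K_\sigma$ be the flag complex of $\perp$ on the set of points related to every element of $\sigma$. If all $K_\sigma$ are contractible, including $K_\emptyset$, then the realization $\|Y_\bullet\|$ is weakly contractible.
\end{lemma}

\begin{proof}
We use the following fact \cite[\S2]{GRW18}. Let $X_\bullet$ be a degreewise open semi-simplicial subspace of the product of a Hausdorff space $B$ with a semi-simplicial set. If the fibre over each point of $B$ has contractible realization, then $\|X_\bullet\|\to B$ is a weak equivalence.

Write $Y_q^\delta$ for $Y_q$ with the discrete topology. Let $Y_{p,q}\subset Y_p\times Y^\delta_q$ be the open subspace where the two tuples are related to each other. By the fact above, $\|Y_{p,\bullet}\|\to Y_p$ is a weak equivalence for each $p$. Hence so is $\|Y_{\bullet,\bullet}\|\to\|Y_\bullet\|$. The union of the two tuples spans a simplex of $Y_\bullet$, and their relative order is locally constant. Linear interpolation in this simplex deforms our weak equivalence to a map which factors through $\|Y^\delta_\bullet\|=|K_\emptyset|$. It is therefore null-homotopic.
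\end{proof}

\section{Derived defect skein modules}\label{s-skein}

We first attach a bar complex to a defect surface. We then use it to define the derived skein module, and describe the degree zero homology of the bar complex by generators and local relations. In this section $\cC$ need not be modular.

\subsection{Opening the defects}

An open defect surface $\bS$ determines a marked surface $\bS^\flat$. Each arc with two free ends is replaced by its midpoint, which is labelled by the algebra of the arc and framed by its normal. The remaining arcs are deleted, and the module structures at the point defects are forgotten.

\begin{defn}
A \emph{site} on $\bS$ is an oriented open interval in $S$ with embedded closure. This closure lies either in a line defect (a \emph{line site}) or in the complement of the defects (a \emph{bulk site}). A \emph{system of sites} is a finite set of sites with disjoint closures. It must include a line site on every line defect without a free end, and a bulk site on every component without a plain projective point.
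\end{defn}

Fix a system of sites. Let $\bn=(n_e)$ assign an integer $n_e\geq0$ to each site $e$, and let $\bQ$ assign projective objects $Q_0,\dots,Q_{n_e}$ to each bulk site. We define a projective surface $\bS_{\bn,\bQ}$ as follows. At a line site we cut $n_e+1$ small gaps in the line defect. Along a bulk site we place $n_e+1$ consecutive pairs of plain points $(Q_i,+),(Q_i,-)$, framed by the normal of $e$.

For $n_e\geq1$ and $0\leq i\leq n_e$ there is a ribbon graph $d^e_i$ in $S\times[0,1]$ which starts at $\bS^\flat_{\bn,\bQ}$ and lowers $n_e$ by one. At a bulk site it closes the $i$-th pair with an evaluation. At a line site it merges the two pieces next to the $i$-th gap, moving along the line defect. It uses the product if both pieces have two free ends, and the action if one of them ends at a point defect. Up to skein relations these graphs satisfy the semi-simplicial identities at each site and commute for different sites, by (A1)--(A3).

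\begin{defn}
Let $V$ assign vector spaces to markings of $S$ and linear maps to ribbon graphs in $S\times[0,1]$, compatibly with stacking and with skein relations. The \emph{bar complex} $\Br(\bS;V)$ is the total complex of the multi-semi-simplicial vector space
\[
\bn\longmapsto\bigoplus_{\bQ}V(\bS^\flat_{\bn,\bQ}).
\]
\end{defn}

Thus a bulk site inserts the resolution $E^{\ot(\bullet+1)}$. A site on a line between point defects $X$ and $Y$ inserts the two-sided bar complex $X\ot A^{\ot\bullet}\ot Y$. A site on a circle inserts a Hochschild complex $A^{\ot(\bullet+1)}$, whose last face travels around the circle.

\subsection{The homotopy colimit over handlebodies}

From now on $\bM$ denotes a compact connected 3-manifold $M$ whose boundary is a connected defect surface $\bS$. Fix a system of sites, and let $W\subset S$ be the complement of a small open disc away from the defects and sites.

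For a 3-manifold $H$ with $W\subset\partial H$ and a marking $D$ of $W$, write $\Sk(H,D)$ for the ordinary skein module of $\cC$-coloured ribbon graphs ending at $D$. The graphs $d_i^e$ lie over $W$, so we can form
\[
\Br(H):=\Br(\bS;\Sk(H,-)).
\]
A \emph{$W$-handlebody} is obtained from $W\times[0,1]$ by attaching 1-handles to $W\times\{0\}$, and we identify $W$ with $W\times\{1\}$. These form an $\infty$-category, whose mapping spaces $\Emb(H,H')$ consist of the embeddings which fix $W$. Isotopic embeddings induce the same map of bar complexes.

\begin{defn}
The \emph{derived defect skein module} of $\bM$ is
\[
\LSk(\bM):=\colim_{H\hookrightarrow M}\Br(H)\in D(\kk),
\]
where the colimit is over the $\infty$-category of $W$-handlebodies with an embedding into $M$ fixing $W$. We write $\kappa:\LSk(\bM)\to\Br(M)$ for the canonical map.
\end{defn}

For modular $\cC$, Theorem~\ref{t-main} will show that the choices of sites and of $W$ do not matter. To compute the colimit, write $M$ as a $W$-handlebody with $r$ two-handles $D^2\times[0,1]$ attached away from $W$. Let $\bJ=(J_1,\dots,J_r)$ be a tuple of finite subsets of the interior of $D^2$. We define $M_\bJ$ by removing the arcs $J_j\times[0,1]$ from the $j$-th handle, for each $j$.

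\begin{lemma}\label{l-cech}
We have $\LSk(\bM)\simeq\colim_{\bJ}\Br(M_\bJ)$, compatibly with the maps to $\Br(M)$. Here $\bJ$ runs over the tuples of non-empty finite sets, ordered by reverse inclusion.
\end{lemma}

\begin{proof}
The functor $\Br$ extends to a colimit-preserving functor on presheaves of spaces on $W$-handlebodies. By definition, $\LSk(\bM)$ is its value on $\Emb(-,M)$. When all $J_j$ are non-empty, $M_\bJ$ is isotopy equivalent to a $W$-handlebody, because the $j$-th two-handle has been replaced by $|J_j|-1$ one-handles. So $\Emb(-,M_\bJ)$ is representable. It suffices to prove that
\[
\colim_\bJ\Emb(H,M_\bJ)\to\Emb(H,M)
\]
is an equivalence for each $H$.

Now $H$ is a regular neighbourhood of the union of $W$ and finitely many arcs with ends on $W$. By uniqueness of collars and tubular neighbourhoods, we may replace embeddings of $H$ by framed embeddings of these arcs. The embeddings which miss $\{z\}\times[0,1]$ in a given handle form an open set. These sets cover as $z$ varies, since the projection of a smooth arc to $D^2$ has measure zero. A space is the homotopy colimit of the finite intersections of any open cover \cite{DI04}. Applying this to one handle at a time proves the claim.
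\end{proof}

\subsection{Degree zero}

\begin{defn}
An \emph{admissible defect graph} in $\bM$ is a $\cC$-coloured ribbon graph with at least one projective edge. It has one end at each point defect, coloured by its label. It may have finitely many further ends, called \emph{legs}, on the line defects, coloured by their algebras. The \emph{admissible defect skein module} $\Sk^{\mathrm{adm}}(\bM)$ is the span of these graphs modulo isotopy, with legs sliding along the line defects, and the following relations.
\begin{enumerate}
\item The skein relations of $\cC$ hold in interior balls.
\item Neighbouring legs may be multiplied into one, and a leg produced by the unit may be erased.
\item A leg next to a point defect may be absorbed by the action.
\end{enumerate}
Each relation is imposed only when part of a projective edge lies outside the region concerned.
\end{defn}

This follows the definition of \cite{KR26}, with two restrictions. The projective edge is the admissibility condition of \cite{CGP23}. Moreover, line defects are coloured only by free modules. A module map $A\ot U\to A\ot U'$ is a morphism $U\to A\ot U'$ in $\cC$, which we draw as a coupon with a leg.

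\begin{prop}\label{p-H0}
There is an isomorphism $H_0\Br(M)\cong\Sk^{\mathrm{adm}}(\bM)$.
\end{prop}

\begin{proof}
The left side is the quotient of $\bigoplus_\bQ\Sk(M,\bS^\flat_{\mathbf{0},\bQ})$ by the images of the maps $d^e_0-d^e_1$. It maps to the right side by closing the pair at each bulk site and regarding midpoints as legs.

For the inverse, take a graph with no legs in the gaps. On each piece of a cut line defect, multiply all legs into one, using the unit if there are none. Move this leg to the midpoint, or absorb it if the piece ends at a point defect. Then drag a projective edge to each bulk site along disjoint framed arcs, and cut it open there.

Sliding a leg across a gap changes the result by an element in the image of $d_0^e-d_1^e$. The same holds if one dragging arc is replaced by a disjoint one, as we see by dragging along both. Any two families of dragging arcs are disjoint from a third, so their choice does not matter. In particular they can be chosen to miss the region of a given relation. The construction therefore respects (1), and it respects (2) and (3) by the algebra and multimodule axioms. The two maps are mutually inverse.
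\end{proof}

\section{Reshetikhin--Turaev with non-separable surface defects}\label{s-tqft}

For the rest of the paper $\cC$ is modular. We recall the TQFT with line defects and its relation to skein modules. We then extend it, first to open surfaces and afterwards to all defect surfaces.

\subsection{Reshetikhin--Turaev with line defects}

To absorb the gluing anomaly, surfaces carry a lagrangian in first homology and bordisms carry an integer \emph{weight}. Weights add under composition, up to a Maslov index which does not depend on the defects \cite[Ch.~IV]{Tur10}. A cylinder will always have weight zero and the same lagrangian at both ends, so that composing with it does not change weights. A bordism of marked surfaces containing a $\cC$-coloured ribbon graph is \emph{admissible} if each component meets the incoming boundary or contains a projective edge.

\begin{thm}[{\cite[Thm.~1.1 and \S4]{DGGPR22}}]\label{t-dggpr}
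There is a symmetric monoidal functor $\ZRT$ from admissible ribbon bordisms to $\Vect$ with the following properties.
\begin{enumerate}
\item It respects a skein relation in a ball, provided the component of the ball meets the incoming boundary or has a projective edge not contained in the ball.
\item On a connected surface of genus $g$ whose labels have tensor product $X$, its value is isomorphic to $\Hom(\cL^{\ot g}\ot X,\One)^*$.
\item This space is spanned by the vectors of admissible graphs in any handlebody bounding the surface.
\end{enumerate}
For semisimple $\cC$ it is the Reshetikhin--Turaev TQFT.
\end{thm}

Versions of the next lemma appear in \cite{CGHP26,Hai25}. We include a proof for surfaces with marked points.

\begin{lemma}\label{l-phi}
Let $M$ be connected with connected boundary, and let $D$ be a marking of $\partial M$ with at least one projective label. Then
\[
\phi:\Sk(M,D)\to\ZRT(\partial M,D),\qquad[\Gamma]\mapsto\ZRT(M,\Gamma)(1)
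\]
is an isomorphism, and commutes with attaching ribbon cylinders. If $M$ is a handlebody of genus $g$, then $\Sk(M,D)\cong\Hom(\One,\cL^{\ot g}\ot X)$, naturally in the tensor product $X$ of the labels.
\end{lemma}

\begin{proof}
The map is well defined by Theorem~\ref{t-dggpr}(1), and it commutes with cylinders by functoriality.

Let $M$ be a handlebody. Its skein module is spanned by graphs with one strand $U_i$ through each 1-handle and a single coupon in $\Hom(\One,\bigotimes_i(U_i^\vee\ot U_i)\ot X)$. By \eqref{e-trace}, a linear form on the skein module gives a family of morphisms $\bigotimes_i(U_i^\vee\ot U_i)\ot X\to\One$. This family is dinatural, since coupons slide through the handles. Hence $\Sk(M,D)^*$ embeds in $\Hom(\cL^{\ot g}\ot X,\One)$. By parts (2) and (3) of Theorem~\ref{t-dggpr}, both this embedding and $\phi$ are isomorphisms.

A general $M$ is a handlebody with 2-handles attached. Each attaching curve is non-separating, because the final boundary is connected. So suppose that $\phi$ is an isomorphism for $M$ and all markings as in the statement, and attach a handle $h$ along a non-separating curve $\gamma$ away from $D$.

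The module $\Sk(M\cup h,D)$ is the quotient of $\Sk(M,D)$ by handle slides, see \cite[\S3]{KR26}. These span the images of maps
\[
c-c':\Sk(M,D\sqcup\{(U,+),(U,-)\})\to\Sk(M,D),
\]
where the new points lie on $\gamma$, and the cylinders $c,c'$ join them along the two halves of $\gamma$. By the hypothesis on $M$, the dimension of the quotient depends only on $(\partial M,D,\gamma)$. So does its image under $\phi$, which is the image of $\ZRT$ of the handle attachment. We may therefore replace $M$ by a handlebody with the same boundary, in which $\gamma$ meets a meridian disc once. Then $M\cup h$ is a handlebody, and $\phi$ is an isomorphism.
\end{proof}

\subsection{Defect bordisms}

\begin{defn}\label{d-adm}
A defect bordism is \emph{admissible} if
\begin{enumerate}
\item[(i)] every component meets the incoming boundary or contains a plain line with projective label, and
\item[(ii)] every sheet meets the incoming boundary or has non-empty free boundary.
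\end{enumerate}
\end{defn}

These conditions are preserved by gluing and by disjoint union. We let $\cB$ be the symmetric monoidal $\infty$-category of defect surfaces and admissible defect bordisms. It is built in the same way as the bordism $\infty$-category without defects, from the topological groupoids of composable chains of bordisms and their diffeomorphisms, see \cite{CS19} and \cite[\S2]{BSZ25}. Lagrangians and weights are added by pulling back along the functor to the ordinary bordism category. Thus
\[
\Map(\bA,\bS)\simeq\coprod_{[\bN]}B\Diff_\partial(\bN),
\]
where $[\bN]$ runs over diffeomorphism classes of weighted admissible bordisms $\bA\to\bS$. We write
\[
\Bp\subset\Bo\subset\cB
\]
for the full subcategories of projective and of open surfaces.

If the source of an admissible bordism is open, then every sheet has free boundary. If the source is projective, then also every component contains a plain projective line.

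\subsection{Surface defects with free boundary}

Let $\bN:\bS\to\bS'$ be a morphism of $\Bo$. A \emph{seam} is a neat arc in a sheet, running from the attached boundary to the free boundary. Choose finitely many disjoint seams, at least one of which starts on each attached boundary circle, and cut the sheets along them.

The non-free boundary of the cut surface $F$ is a union of disjoint intervals. Each of them either is a line defect of $\bS$ or $\bS'$ with two free ends, or contains a segment of attached boundary. A \emph{spine} is a graph of which $F$ is a regular neighbourhood, with exactly one end on each of these intervals. We put this end at the midpoint in the first case and on the attached segment in the second. A spine, together with the lines of $\bN$, forms an admissible ribbon bordism $\bN^\flat:\bS^\flat\to\bS'^\flat$.

\begin{prop}\label{p-Zopen}
Setting $\Zo(\bS)=\ZRT(\bS^\flat)$ and $\Zo(\bN)=\ZRT(\bN^\flat)$ defines a symmetric monoidal functor $\Zo:\Bo\to\Vect$.
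\end{prop}

\begin{proof}
The relations (A1)--(A3) do not touch plain lines, so $\ZRT$ respects them. Any two spines of $F$ are related by isotopies, contractions of edges and their inverses. This is the familiar invariance statement of open two-dimensional TQFT, dual to the connectivity of triangulations under flips \cite{Hat91}. By (A1) and (A3), the value is independent of the spine and invariant under isotopy of the seams.

An additional seam cuts one non-free interval into two. Given a spine for the new cut surface, joining its two ends on these intervals into a Y gives a spine for the old one. By (A2) the value is unchanged.

Now take two systems of seams in general position. If they meet, choose a seam $\beta$ of the second system which meets the first, and let $p$ be its last intersection point. Let $\alpha$ be the seam of the first system through $p$. The seam $\alpha'$ of Lemma~\ref{l-surgery} is disjoint from the whole first system and starts next to $\alpha$. So we may add $\alpha'$ and then remove $\alpha$, which lowers the number of intersections. Once the systems are disjoint, both give the same value as their union. Hence $\Zo(\bN)$ depends only on the diffeomorphism class of $\bN$.

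For a composite of two bordisms, take the seams of both, together with those line defects of the middle surface which end at a point defect. This is a system of seams for the composite, and the union of the two spines is a spine for it. So $\Zo$ respects composition. For an identity cylinder the spine consists of vertical strands and of units, which are erased by (A2). Compatibility with disjoint union is inherited from $\ZRT$.
\end{proof}

\subsection{Tethers}

Fix a defect surface $\bS$ with a system of sites. We now show that the surfaces $\bS_{\bn,\bQ}$ form a resolution of $\bS$ in the bordism category.

\begin{defn}
Let $\bN:\bA\to\bS$ be a defect bordism and $e$ a site of $\bS$. A \emph{tether} at $e$ is an embedded arc in $N$ which leaves $S$ transversely at a point of $e$, meets $\partial N$ nowhere else, and has the following form.
\begin{itemize}
\item If $e$ is a line site, it is a neat arc in a sheet and ends on the free boundary.
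\item If $e$ is a bulk site, it ends on a plain projective line and otherwise misses the defects. At that end, the tangent of the line, the framing of the line, and the direction in which the arc leaves the line form a positive basis. The arc carries a nowhere zero normal field, which points along $e$ at one end and along the line at the other.
\end{itemize}
Let $T_\bn(\bN)$ be the space of families of disjoint tethers, with $n_e+1$ tethers at each site $e$, numbered in the order of their starting points. Forgetting tethers makes $T_\bullet(\bN)$ a multi-semi-simplicial space.
\end{defn}

\begin{prop}\label{p-contractible}
If $\bA$ is projective and $\bN:\bA\to\bS$ is admissible, then $\|T_\bullet(\bN)\|$ is weakly contractible.
\end{prop}

\begin{proof}
We forget the sites one at a time. By isotopy extension, the map which forgets all tethers at a site $e$ is a fibration in each degree. Homotopy colimits of spaces over a fixed base commute with homotopy fibres. It therefore suffices to treat the semi-simplicial space of tethers at $e$ which miss a fixed disjoint family at the other sites.

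Apply Lemma~\ref{l-discrete}, taking $\perp$ to be disjointness and $h$ to be the starting point. We must show the following: for any finite family $\rho$ of disjoint tethers, the flag complex $K$ of tethers at $e$ which miss $\rho$ is contractible.

Suppose that $e$ is a bulk site. Its component of $N$ contains a plain projective line. The complement of the defects in this component is connected, because a path crossing a sheet can be diverted along the sheet and around its free boundary. It remains connected after removing finitely many smooth arcs. So for any finite set of tethers, there is a tether at $e$ which misses all of them. Every finite subcomplex of $K$ thus lies in the star of a vertex, and $K$ is contractible.

Suppose that $e$ is a line site. Its sheet has free boundary, so it contains a tether at $e$, which we take in general position with $\rho$. If this meets $\rho$, we turn just before the first intersection and run parallel to the tether we were about to cross. This gives a vertex $\beta$ of $K$.

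Let $f$ be a simplicial map from a triangulated sphere to $K$. For a vertex $v$, we may replace $f(v)$ by any vertex of $K$ which is disjoint from $f(v)$ and from $f(w)$ for all neighbours $w$ of $v$. Since $K$ is a flag complex, the new map is contiguous to $f$, hence homotopic to it. We first replace each $f(v)$ in turn by a generic parallel copy. Then the $f(v)$ are distinct, they are in general position with $\beta$, and no two of them pass through the same point of $\beta$.

If they meet $\beta$, let $p$ be the last such point on $\beta$, and suppose that it lies on $\alpha=f(v)$. The path which follows $\alpha$ up to $p$ and then follows $\beta$ misses $\rho$, and it misses $f(w)$ for all neighbours $w$ of $v$. So we may replace $\alpha$ by a generic arc $\alpha'$ as in Lemma~\ref{l-surgery}. This lowers the total number of intersections with $\beta$. After finitely many steps $f$ lands in the star of $\beta$, so it is null-homotopic.
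\end{proof}

Let
\[
\cT_\bn(\bA)=\coprod_{[\bN:\bA\to\bS]}T_\bn(\bN)/\!\!/\Diff_\partial(\bN)
\]
be the moduli space of tethered admissible bordisms. Gluing a bordism to the incoming boundary leaves tethers intact, and it commutes with forgetting them. Hence $\cT_\bullet$ is a multi-semi-simplicial presheaf on $\cB$, augmented over $\Map(-,\bS)$.

There is a standard tethered bordism $\bC_{\bn,\bQ}:\bS_{\bn,\bQ}\to\bS$. Its underlying manifold is $S\times[0,1]$, and its defects are vertical away from the sites. Over each gap and each pair of points, draw a strictly concave arch of height $\frac12$ in $e\times[0,1]$. At a line site, the arch is a free boundary and the sheet lies above it. At a bulk site, the arch is a line joining the pair, framed by the normal of $e$. The tethers are the vertical segments from $S\times\{1\}$ to the tops of the arches.

\begin{prop}\label{p-represent}
Composition with the bordisms $\bC_{\bn,\bQ}$ is an equivalence of presheaves
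\[
\coprod_\bQ\Map(-,\bS_{\bn,\bQ})\xrightarrow{\ \simeq\ }\cT_\bn .
\]
Up to homotopy, the $i$-th face map at $e$ corresponds to composition with the cylinder which has a single arch, over the $i$-th gap or pair.
\end{prop}

\begin{proof}
Evaluate both sides on $\bA$ and compare their homotopy fibres over a point $\bN$ of $\Map(\bA,\bS)$. On the right the fibre is $T_\bn(\bN)$. By isotopy extension, the fibre on the left is $\coprod_\bQ\Emb(\bC_{\bn,\bQ},\bN)$, where embeddings fix $S$ and miss the incoming boundary.

Here we use that the complement of such an embedding is automatically admissible. Indeed, its components and sheets which meet $\bS_{\bn,\bQ}$ satisfy (i) and (ii) because this surface is projective. The others are components and sheets of $\bN$.

We must show that restricting an embedding to the tethers is a weak equivalence. Let $\Lambda\subset\bC_{\bn,\bQ}$ be the union of $S\times\{1\}$ and the tethers. It has a basis of neighbourhoods $\{(x,t):t\geq g(x)\}$. The function $g$ is a constant close to $1$, except for a narrow well centred at each tether and reaching just below the top of the arch. For $0\leq s\leq1$ the graph of $sg$ misses $\Lambda$. It is also transverse to all strata, since the arches descend where the walls of the wells ascend. So $\bC_{\bn,\bQ}$ can be shrunk into each of these neighbourhoods by an isotopy of embeddings which is constant near $\Lambda$. We may therefore replace embeddings by their germs along $\Lambda$.

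The ordered starting points of the tethers range over a contractible space, so we may fix them. Given the tethers, a germ along $\Lambda$ amounts to a collar of $S$, parametrizations of the tethers, and tubular neighbourhoods of the tethers compatible with the defects and the normal fields. The compatibility fixes a trivialization of each normal bundle up to contractible choice. At a line site this comes from the oriented sheet, and at a bulk site from the normal field. The condition at the end of a bulk tether ensures that the framing of the line matches the model, and the label of that line determines the entry of $\bQ$. Collars, parametrizations, and tubular neighbourhoods inducing a given trivialization form contractible spaces. This proves the equivalence.

Finally, if one tether of $\bC_{\bn,\bQ}$ is forgotten, the complement of a neighbourhood of $S\times\{1\}$ and the remaining tethers is the cylinder with a single arch.
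\end{proof}

\subsection{The defect TQFT}

Write $\PSh(\Bp)$ for the $\infty$-category of presheaves of spaces, with the Day convolution product. For $\bS\in\cB$, let $h_\bS$ be the restriction of $\Map(-,\bS)$ to $\Bp$.

\begin{prop}\label{p-monoidal}
For any system of sites on $\bS$ we have $h_\bS\simeq\colim_\bn\coprod_\bQ h_{\bS_{\bn,\bQ}}$. The functor $h:\cB\to\PSh(\Bp)$ is symmetric monoidal.
\end{prop}

\begin{proof}
For projective $\bA$, the homotopy fibres of $\colim_\bn\cT_\bn(\bA)\to\Map(\bA,\bS)$ are the spaces $\|T_\bullet(\bN)\|$. These are contractible by Proposition~\ref{p-contractible}. The formula now follows from Proposition~\ref{p-represent}.

The Yoneda embedding of $\cB$ is symmetric monoidal. Restriction of presheaves to $\Bp$ is right adjoint to a symmetric monoidal functor, so it is lax symmetric monoidal \cite[Cors.~4.8.1.12 and 7.3.2.7]{Lur17}. Hence $h$ is lax symmetric monoidal, with structure maps $h_\bS\ot h_{\bS'}\to h_{\bS\sqcup\bS'}$ induced by disjoint union of bordisms. It preserves the unit because $\emptyset$ is projective.

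Choose systems of sites on $\bS$ and $\bS'$, and use their union on $\bS\sqcup\bS'$. Disjoint union of tethered bordisms gives maps of presheaves on $\Bp$
\[
\cT^{\bS}_\bn\ot\cT^{\bS'}_{\bn'}\longrightarrow\cT^{\bS\sqcup\bS'}_{(\bn,\bn')},
\]
which form a map of augmented diagrams. They take a pair of standard tethered bordisms to a standard tethered bordism. Day convolution preserves colimits in each variable and is given by disjoint union on representables. So these maps are equivalences, by Proposition~\ref{p-represent}. Their colimit is the structure map of $h$, which is therefore an equivalence.
\end{proof}

\begin{thm}\label{t-tqft}
Let $\Zd:\cB\to D(\kk)$ be the left Kan extension of the functor $\Zo:\Bp\to\Vect\subset D(\kk)$. Then $\Zd$ is symmetric monoidal, and for any system of sites on $\bS$ there is an equivalence
\[
\Zd(\bS)\simeq\Br(\bS;\ZRT).
\]
\end{thm}

\begin{proof}
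By the universal property of Day convolution \cite[\S4.8.1]{Lur17}, $\Zo$ extends to a colimit-preserving symmetric monoidal functor $\PSh(\Bp)\to D(\kk)$. Its composite with $h$ is the left Kan extension. This is symmetric monoidal by Proposition~\ref{p-monoidal}.

The same proposition expresses $\Zd(\bS)$ as the colimit of a diagram with terms $\bigoplus_\bQ\ZRT(\bS^\flat_{\bn,\bQ})$. These lie in the full subcategory $\Vect\subset D(\kk)$, so the diagram is determined by its face maps. By Proposition~\ref{p-represent}, the face maps are the values of $\Zo$ on cylinders with a single arch. At a bulk site the arch is an evaluation. At a line site the sheet above the arch has as its spine either a Y or a single edge ending on a line. It thus gives the product or the action. These are the graphs $d^e_i$.
\end{proof}

The state spaces lie in non-negative degrees, so $H_0\Zd$ is an ordinary TQFT on admissible defect bordisms. Each $H_n\Zd(\bS)$ is finite-dimensional, because $E^{\ot(\bullet+1)}$ is homotopy equivalent to a projective resolution of $\One$ inside $\cC$.

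\section{The derived state-skein correspondence with defects}\label{s-main}

\subsection{Proof of the equivalence}

Let $\bM$ be as in Section~\ref{s-skein}, with boundary $\bS$. Each marking $\bS^\flat_{\bn,\bQ}$ has a projective label, so Lemma~\ref{l-phi} gives an isomorphism of complexes $\Br(M)\cong\Br(\bS;\ZRT)$. We define
\[
\Phi:\LSk(\bM)\xrightarrow{\ \kappa\ }\Br(M)\cong\Br(\bS;\ZRT)\simeq\Zd(\bS).
\]
It remains to show that the bulk of $M$ contributes no higher homology.

\begin{lemma}\label{l-kappa}
The map $\kappa$ is an equivalence.
\end{lemma}

\begin{proof}
By Lemma~\ref{l-cech} it suffices to show that $\colim_\bJ\Sk(M_\bJ,D)\to\Sk(M,D)$ is an equivalence for every marking $D$ of $W$ with a projective label. We treat one 2-handle at a time, fixing the sets for the other handles and allowing them to be empty. Write $M_J$ for the manifold corresponding to a finite subset $J$ for the chosen handle. We must prove that the alternating \v{C}ech complex
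\[
\cdots\to\bigoplus_{|J|=2}\Sk(M_J,D)\to\bigoplus_{|J|=1}\Sk(M_J,D)\to\Sk(M_\emptyset,D)\to0
\]
is exact.

A given cycle involves only subsets of some finite set $J_0$. Choose $z\notin J_0$. For $J\subset J_0$ we will construct sections of $\Sk(M_{J\cup z},D)\to\Sk(M_J,D)$ which are natural in $J$. With the usual signs these form a contracting homotopy on the subcomplex indexed by subsets of $J_0$, so the cycle is a boundary.

Thicken the removed arcs to disjoint tubes. Each $M_J$ is then compact and connected, with connected boundary. Filling the tube at a point $y$ is a 2-handle attachment $f_y:\partial M_{J\cup y}\to\partial M_J$. We choose its weight so that $f_y\circ M_{J\cup y}=M_J$ as weighted bordisms. Then the $f_y$ commute with each other, and Lemma~\ref{l-phi} identifies the maps in the \v{C}ech complex with the $\ZRT(f_y)$.

Join the two feet of the tube at $z$ by an arc in $S\setminus W$ which misses the other tubes. A neighbourhood of this arc and of the tube, taken in $\partial M_{J\cup z}$, is a one-holed torus, and $f_z$ turns it into a disc. So there is a 1-handle attachment $s:\partial M_J\to\partial M_{J\cup z}$, supported in this disc, which is cancelled by $f_z$. We choose its weight so that $f_z\circ s=\mathrm{id}$.

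For $y\in J$, the bordisms $f_y\circ s$ and $s\circ f_y$ agree up to weight, since the two handles have disjoint supports. Both give $f_y$ when composed with $f_z$, so their weights agree too. The maps $\ZRT(s)$ are the required sections.
\end{proof}

\begin{thm}\label{t-main}
The map $\Phi:\LSk(\bM)\to\Zd(\partial\bM)$ is an equivalence. It induces an isomorphism $\Sk^{\mathrm{adm}}(\bM)\cong H_0\Zd(\partial\bM)$.
\end{thm}

\begin{proof}
Combine Lemma~\ref{l-kappa} with Proposition~\ref{p-H0}.
\end{proof}

\begin{rmk}
If the point defects are positive, the definition of $\LSk$ uses no Frobenius structure, and the proof above shows that it depends only on the boundary for arbitrary algebras. It is then a direct summand of a state space. Indeed, the square-zero extension $A\oplus A^\vee$ of any algebra is symmetric Frobenius. If we pull the multimodules back along $A\oplus A^\vee\to A$, the bar complex for $A$ is the part of the new bar complex with no factors $A^\vee$.
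\end{rmk}

\subsection{Comparison with the underived theories}

\begin{prop}\label{p-open}
On $\Bo$ there is a natural isomorphism $H_0\Zd\cong\Zo$. In particular, $H_0\Zd$ agrees with $\ZRT$ on bordisms without sheets. If $\bS$ is open and connected of genus $g$, and the labels of $\bS^\flat$ have tensor product $X$, then
\[
H_n\Zd(\bS)^*\cong\Ext^n_\cC(\cL^{\ot g}\ot X,\One).
\]
\end{prop}

\begin{proof}
For connected $\bS$ use a single bulk site. By Lemma~\ref{l-phi} and \eqref{e-trace}, the dual of the bar complex is $\Hom(\cL^{\ot g}\ot X\ot E^{\ot(\bullet+1)},\One)$. The formula follows from Lemma~\ref{l-E}.

The restriction of $\Zd$ to the full subcategory $\Bo$ is again the left Kan extension from $\Bp$. Hence there is a natural transformation $\Zd\to\Zo$ on $\Bo$. In degree zero it closes the pair at each bulk site. For connected $\bS$ it is onto by Theorem~\ref{t-dggpr}(3), since a projective edge can be dragged to the site. It is then bijective on $H_0$ by Theorem~\ref{t-dggpr}(2). The disconnected case follows by taking tensor products.
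\end{proof}

We recall the construction of \cite{CRS19}, which concerns defects without free boundary. Choose a finite set $\tau$ of points meeting every line defect of $\bS$. A bordism $\bN:\bS\to\bS'$ is replaced by a ribbon bordism $N_s$, using the graph $s$ dual to a fine triangulation of the sheets and ending at $\tau$ and $\tau'$. For the identity cylinder, $\ZRT(N_s)$ is a projector $P_\tau$. The state space is its image, and $\bN$ acts by the map induced by $\ZRT(N_s)$.

\begin{prop}\label{p-crs}
Let $\cC$ be fusion and all algebras $\Delta$-separable. Then $\Zd$ is concentrated in degree zero. On admissible bordisms without free boundary it agrees with the theory of \cite{CRS19}.
\end{prop}

\begin{proof}
At a line site, insert $\Delta\circ\eta$ in the first gap and merge its first factor with the preceding piece. This is the usual contraction of the bar complex of a separable algebra in positive degrees, and it commutes with the faces at the other sites. At a bulk site, a splitting of $E\to\One$ does the same. So the higher homology vanishes, and we regard $\Zd$ as a functor to $\Vect$.

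Observe that for an admissible bordism with open source, removing an open disc from the interior of a sheet does not change $\Zd$. Indeed, choose line tethers which miss the disc. Cutting off a neighbourhood of these tethers and of the outgoing boundary, we may assume that the target is open too. Then $\Zd=\Zo$, and the new hole inserts $\mu\circ\Delta=\mathrm{id}$ in the spine.

Let $\bS_\tau$ be the open surface with one gap in each segment into which $\tau$ divides the line defects. Let $c:\bS_\tau\to\bS$ be the cylinder which closes the gaps, and $o:\bS\to\bS_\tau$ the one which opens them. The map $\Zd(c)$ is onto, as we see by placing a site at each gap.

Removing a disc from each face of $s$, or a half-disc if the face meets $\partial N$, gives a bordism $\bN_s:\bS_\tau\to\bS'_{\tau'}$. With a seam between consecutive ends on the attached boundary, $s$ is a spine for it. So $\Zd(\bN_s)=\ZRT(N_s)$. The bordisms $c'\circ\bN_s$ and $\bN\circ c$ differ only by holes. For the identity cylinder, so do $\bN_s$ and $o\circ c$. Hence
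\[
\Zd(c')\,\ZRT(N_s)=\Zd(\bN)\,\Zd(c),\qquad P_\tau=\Zd(o)\,\Zd(c).
\]
In particular $\Zd(c)P_\tau=\Zd(c)$. Since $\Zd(c)$ is onto, this gives $\Zd(c)\Zd(o)=\mathrm{id}$. So $\Zd(\bS)$ is the image of $P_\tau$, and $\Zd(\bN)=\Zd(c')\ZRT(N_s)\Zd(o)$.
\end{proof}

\subsection{Examples}

Fix a symmetric Frobenius algebra $A$, and write $\mathcal{M}$ for the category of right $A$-modules in $\cC$. Its projective objects are the retracts of the modules $U\ot A$ with $U$ projective.

\begin{eg}\label{eg-sphere}
Let $\bS$ be the sphere with one line defect, joining a right module $X$ to a left module $Y$. Use one bulk site and one line site. By Lemma~\ref{l-phi} and \eqref{e-trace}, the dual of the bar complex has terms
\[
\Hom(E^{\ot(p+1)}\ot X\ot A^{\ot n}\ot Y,\One)\cong\Hom_A(E^{\ot(p+1)}\ot X\ot A^{\ot(n+1)},Y^\vee).
\]
The modules in the first argument on the right form a projective resolution of $X$. Therefore
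\[
H_n\Zd(\bS)^*\cong\Ext^n_{\mathcal{M}}(X,Y^\vee).
\]
\end{eg}

\begin{cor}\label{c-sharp}
Suppose that $\cC$ is fusion and $\mathcal{M}$ is not semisimple. Then $\Zd$ does not extend to a symmetric monoidal functor if condition (ii) of Definition~\ref{d-adm} is dropped for sheets labelled by $A$.
\end{cor}

\begin{proof}
Since $A$ is Frobenius, $\Hom_A(-,U\ot A)\cong\Hom_\cC(-,U)$. So the projective objects of $\mathcal{M}$ are injective, and a non-projective simple module has infinite projective dimension. In Example~\ref{eg-sphere}, take both $X$ and $Y^\vee$ to be the sum of the simple modules. Then $\Zd(\bS)$ has homology in every degree $n\geq0$, so it is not dualizable in $D(\kk)$. Adding a plain point labelled by $\One$ does not change this complex. Without (ii), the resulting surface would be dualizable in the bordism category.
\end{proof}

We finish with the derived form of the running example of \cite{KR26}.

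\begin{eg}
Consider the torus with one point defect, labelled by an $A$-bimodule $X$, and one line defect which forms a non-separating loop. It bounds solid tori $\bK_+$ and $\bK_-$, in which the loop is a longitude and a meridian respectively. By Lemmas~\ref{l-kappa} and~\ref{l-phi}, both derived skein modules are computed by double complexes with terms
\[
B_{p,n}=\Hom(\One,E^{\ot(p+1)}\ot\cL\ot X\ot A^{\ot n}).
\]
They differ in the last face, which carries a copy of $A$ around the loop before it acts on $X$ from the left.

Let $\cP\subset\mathcal{M}$ consist of the modules $U\ot A$ with $U$ projective. For a linear functor $\Psi$ from $\cP$ to modules, write $\HH_*(\cP;\Psi)$ for Hochschild homology with coefficients in $\Hom_A(-,\Psi(-))$. The functor $-\ot_AX$ is resolved by the functors
\[
\Psi_{p,n}=E^{\ot(p+1)}\ot(-\ot_AX)\ot A^{\ot(n+1)}.
\]
Each of these factors through the free module functor. By cyclicity of Hochschild homology, $\HH_*(\cP;\Psi_{p,n})$ is therefore the Hochschild homology of the projectives of $\cC$ with coefficients in $\Hom(-,E^{\ot(p+1)}\ot-\ot X\ot A^{\ot n})$. This is computed by applying an exact functor to the derived coend of $U^\vee\ot U$ over the projectives, which is a resolution of $\cL$ \cite{SW21a}. So it is concentrated in degree zero, where it equals $B_{p,n}$. Cyclicity turns the last face of $\Psi_{p,\bullet}$ into transport around the longitude. Hence
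\[
H_n\LSk(\bK_+)\cong\HH_n(\cP;-\ot_AX).
\]

In $\bK_-$ the last copy of $A$ instead encircles the strand $U$ which runs through the handle. This operation is natural in $U$. It therefore makes $\mathcal{H}_\bullet=\cL\ot X\ot A^{\ot\bullet}$ into a complex in $\cC$, and $H_n\LSk(\bK_-)$ is dual to $\Ext^n_\cC(\mathcal{H}_\bullet,\One)$. Theorem~\ref{t-main} now gives
\[
\Ext^n_\cC(\mathcal{H}_\bullet,\One)\cong\HH_n(\cP;-\ot_AX)^*
\]
for all $n$. The left side is defined using the braiding, while the right side involves only the module category and its endofunctor. If $\cC$ is fusion, $A$ is $\Delta$-separable and $X=A$, then both sides are concentrated in degree zero. Their dimension is then the number of simple $A$-modules, which is the count obtained at the end of \cite{KR26}.
\end{eg}

\end{document}
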